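\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\Rst}{R_{\mathrm{st}}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Lazutkin's constant and the sizes of \\ secondary resonances of the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the sizes of the $1/k$ resonances of the standard map. It is uniform as the stochasticity parameter $K\to0$ and the order $k\to\infty$, with no relation imposed between them. The actions of the two resonant orbits differ by $(2f_0/\pi)q^k$, with relative error $O(\sqrt K+1/k)$, where $f_0$ is Lazutkin's constant and $q$ is the Jacobi nome of the pendulum rotation of period $k$. We also find the widths of the islands and the order at which they lose stability. A recent estimate based on Melnikov--Arnold integrals turns out to be too small by a factor exponential in $k$.
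\end{abstract}

{\bf\noindent A nonlinear resonance is surrounded by chains of islands. Their sizes are traditionally found by normalizing the Hamiltonian, one order at a time. We obtain the sizes at all high orders at once, both below and above the order of the optimal normal form. The answer is the Melnikov--Arnold integral taken along the resonant rotation of the pendulum, multiplied by the same factor $2.2552\ldots$ that corrects the splitting of the main separatrix.}

\section{Introduction}

We write the standard map, with its saddle at $x=\pm\pi$, as
\begin{equation}
y_{n+1}=y_n-K\sin x_n,\qquad x_{n+1}=x_n+y_{n+1}.
\end{equation}
With $\delta^2x_n=x_{n+1}-2x_n+x_{n-1}$, this reads
\begin{equation}\label{map}
\delta^2x_n+K\sin x_n=0 .
\end{equation}
Let $\lambda=2\pi/\sqrt K$ be the adiabaticity parameter and $\varkappa=\lambda^{-2}$. The secondary resonance of order $k$ is built on two orbits with $x_{n+k}=x_n+2\pi$. They are critical points of the action
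\begin{equation}\label{action}
W=\sum_{n=0}^{k-1}\Big[\tfrac12(x_{n+1}-x_n)^2+K(1+\cos x_n)\Big].
\end{equation}
The difference $\Delta W_k$ of their actions is the flux across the chain \cite{MMP}. Chirikov's normal form $y^2/2-\varepsilon_k\cos(k\varphi-t)$, in which momentum is measured in units of $2\pi$, has half-width $2\sqrt{\varepsilon_k}$ and action difference $8\pi^2k\varepsilon_k$. We therefore define the amplitude of the resonance invariantly by $\varepsilon_k=\Delta W_k/(8\pi^2k)$.

In Ref.~\cite{C79}, the leading terms of $\varepsilon_2$ and $\varepsilon_3$ were found by direct normalization. The law $\varepsilon_k\propto K^k$ at fixed $k$, and its generalizations, are studied in Refs.~\cite{Gr79,Ol01,BG02}. For analytic twist maps, exponentially small upper bounds on action differences are proved in Ref.~\cite{MRT1}. For some billiards, asymptotic formulas are conjectured from numerical data in Ref.~\cite{MRT2}.

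Much more is known about the main separatrix (see Ref.~\cite{BGM} for recent generalizations). We shall use the following formula of Lazutkin \cite{L05}, proved by Gelfreich \cite{G99}. At their first intersection with the line $x=0$, the separatrices make the angle
\begin{equation}\label{laz}
\alpha=\frac{\pi f_0}{h^2}\,e^{-\pi^2/h}\big(1+O(h^2)\big),\qquad K=4\sinh^2\frac h2,
\end{equation}
where $f_0=1118.82\ldots$ This exceeds the Melnikov--Arnold (MA) prediction by the factor $\Rst=f_0/(16\pi^3)=2.2552\ldots$ \cite{VC98}.

Shevchenko \cite{S26} proposed to find $\varepsilon_k$ from MA-integrals, assuming that every secondary resonance splits the main separatrix as strongly as the original perturbation does. His ``method 2'' amounts to
\begin{equation}\label{shev}
\varepsilon_k\approx\Rst\,4^{1-k}(2k-1)!\,\varkappa^k .
\end{equation}
It is meant for orders up to that of the optimal normal form, $k\approx\lambda/2$ \cite{MG97}. The argument is heuristic, and the coefficients were compared with normalization at $k=2,3$.

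In this article we determine the true asymptotics. The pendulum $X''=-K\sin X$ has the rotation of period $k$
\begin{equation}\label{pend}
X(t)=2\,\mathrm{am}(at\,|\,m),\qquad \sqrt m\,\bK=\frac{\pi k}{\lambda},\qquad a=\frac{2\bK}{k}=\sqrt{\frac Km}.
\end{equation}
Here $\bK=\bK(m)$, $\bK'=\bK(1-m)$ and $\bE=\bE(m)$ are complete elliptic integrals. The singularities of $X$ nearest to the real axis are $\pm i\tau+k\mathbb Z$, where
\begin{equation}
\tau=\bK'/a,\qquad e^{-2\pi\tau}=q^k,\qquad q=e^{-\pi\bK'/\bK}.
\end{equation}
Considering $m\le\frac12$ and $m\ge\frac12$ separately, one sees that $a\asymp\sqrt K+1/k$. This is our only small parameter. The main result is
\begin{equation}\label{main}
\varepsilon_k=\frac{4\Rst}{k}\,q^k\,\big(1+O(a)\big).
\end{equation}
The full statement, which includes widths and stability, is in Section~\ref{sec:thm}.

The proof rests on the stationarity of the action, as in variational Melnikov theory \cite{An93,AB98}. The error in the action is quadratic in the error of an approximate orbit. So an orbit accurate to $q^{3k/4}$ is enough to find a quantity of size $q^k$. We construct such an orbit by discarding the high frequencies in Eq.~(\ref{map}). Formula (\ref{laz}) is needed only to evaluate one constant.

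Throughout, $a$ is sufficiently small, and $C$ and $O(\cdot)$ are uniform in $K$ and $k$ unless stated otherwise. We begin with the analytical tools.

\section{The pendulum in complex time}

The bounds $\bK,\bK'\ge\pi/2$ and $\sqrt m\,\bK',\ \sqrt{1-m}\,\bK\le\pi/2$ give
\[
k\ge\pi/a,\qquad \tau\ge\pi/(2a),\qquad K\le a^2,\qquad K\tau^2\le\pi^2/4 .
\]
For $|\im t|<\tau$ put
\[
u=\tau-|\im t|,\qquad r=\mathrm{dist}(\re t,k\mathbb Z)+u .
\]

\begin{lemma}\label{l1}
For $|\im t|<\tau$,
\begin{gather}
|K\sin X|+|K(1+\cos X)|\le Cr^{-2},\qquad |X'|\le C(r^{-1}+k^{-1}),\label{b1}\\
|K\cos X|\le4r^{-2}+\beta(u),\qquad \beta\ge0,\qquad\int_0^\tau u\beta(u)\,du\le C.\label{b2}
\end{gather}
For $t=i\tau+z$ with $|\re z|\le k/2$ and $-\tau\le\im z<0$,
\begin{equation}\label{b3}
\begin{gathered}
K\cos X=-2z^{-2}+O(a^2),\qquad K\sin X=-2iz^{-2}+O(a^2),\\
X'=-2iz^{-1}+O(a^2|z|).
\end{gathered}
\end{equation}
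\end{lemma}

\begin{proof}
By symmetry it suffices to take $t=i\tau+z$ as in (\ref{b3}). Then $|z|\le r\le\sqrt2|z|$. With $\zeta=az$,
\[
K(1+\cos X)=-2a^2\ds^2\zeta,\quad K\sin X=-2ia^2\ns\zeta\ds\zeta,\quad X'=-2ia\cs\zeta .
\]
Consider the boundary of the rectangle $|\re\zeta|\le\bK$, $|\im\zeta|\le\bK'$. There $|\zeta|\ge\pi/2$ and $|\ns|,|\cs|\le1$. Moreover, $|\ds|=\sqrt m\cn(\re\zeta|m)$ on the horizontal sides and $|\ds|=\sqrt{1-m}\cn(\im\zeta|1-m)$ on the vertical sides. Now $\cn\le\mathrm{sech}$ on a real quarter-period, $\sqrt m\le Ce^{-\bK'}$, and $\sqrt{1-m}\le Ce^{-\bK}$. Hence $|\ds\zeta|\le Ce^{-|\zeta|}$ on the boundary.

The functions
\[
\ds^2-\zeta^{-2},\quad \ns\ds-\zeta^{-2},\quad \zeta^{-1}(\cs-\zeta^{-1}),\quad \zeta^2\ns\ds,\quad\zeta^3\ds^2
\]
are analytic in the rectangle. By the maximum principle they are bounded uniformly in $m$. This gives (\ref{b3}) and the bound on $K\sin X$. It also gives $|\ds^2\zeta|\le|\zeta|^{-2}+C(1+|\zeta|)^{-3}$. The bound on $K(1+\cos X)$ follows, and so does (\ref{b2}) with $\beta=K+Ca^2(1+au)^{-3}$. Finally, $X'^2=2K(1+\cos X)+4a^2(1-m)$ and $a^2(1-m)\le\pi^2/k^2$.
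\end{proof}

Let $\rho\ge1$ be a constant, to be chosen large. Let $\mathcal A$ be the space of odd $k$-periodic functions that are analytic for $|\im t|<\tau-\rho$, continuous up to the boundary, and real on the real axis. Its norm is $\|v\|=\sup r^2|v|$. Until $\rho$ is fixed in Section~\ref{sec:amp}, the constants do not depend on $\rho$.

\begin{lemma}\label{l2}
If $f\in\mathcal A$ and $|f|\le(r^{-2}+K)r^{-2}$, then $w''+Kw\cos X=f$ has a unique solution $w=\mathcal Gf$ in $\mathcal A$, and $\|w\|\le C$.
\end{lemma}

\begin{proof}
Consider $-\partial^2-K\cos X$ on $[0,k]$ with Dirichlet conditions. It has the positive eigenfunction $\sn at$ with eigenvalue $a^2$, which is therefore the lowest one. So the Dirichlet problem has a unique solution. This solution is antisymmetric about $k/2$, and hence extends to an element of $\mathcal A$.

On the real axis $|f|\le C\tau^{-2}r^{-2}$. Fix $s\in[0,k]$, put $\phi(t)=e^{-a|t-s|/2}$, multiply the equation by $\phi^2w$, and integrate. The eigenvalue bound and $|\phi'|=a\phi/2$ give
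\[
\tfrac34a^2\|\phi w\|_{L^2}\le\|\phi f\|_{L^2}\le Ca^{-1/2}\tau^{-2}r(s)^{-2},
\]
where we used $r(s)\le r(t)(1+a|t-s|)$. On an interval of length $1/a$ containing $s$, the inequality $|w''|\le a^2|w|+|f|$ now yields $a^2|w(s)|+a|w'(s)|\le C\tau^{-2}r(s)^{-2}$. Thus $|w(s)|+\tau|w'(s)|\le Cr(s)^{-2}$.

Next move up the vertical line through $s$, along which $u$ decreases from $\tau$. Let $M(u)$ be the maximum of $r^2|w|$ over the part already traversed. Taylor's formula gives
\[
|w|\le Cr^{-2}+\int_u^\tau(u_1-u)\big[(4r_1^{-2}+\beta(u_1))|w|+|f|\big]\,du_1,\qquad r_1=r+u_1-u.
\]
Since $\int_r^\infty(r_1-r)r_1^{-4}dr_1=1/(6r^2)$ and $K\tau^2\le C$, we obtain
\[
M(u)\le C+\tfrac23M(u)+\int_u^\tau u_1\beta(u_1)M(u_1)\,du_1 .
\]
Gronwall's inequality and (\ref{b2}) give $M\le C$.
\end{proof}

\section{A regularized pendulum}

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to 1 on $[-3\pi/2,3\pi/2]$ and compactly supported in $(-2\pi,2\pi)$. Let $B$ be the function with Fourier transform
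\[
\widehat B(\xi)=\frac{\chi(\xi)}{4\sin^2(\xi/2)}-\frac1{\xi^2}.
\]
This transform is smooth, and it is integrable together with all its derivatives. So $B$ is real, even and bounded, and it decays faster than any power. Convolution with $B$ along horizontal lines is bounded on $\mathcal A$, because $r(t)\le(1+|s|)\,r(t-s)$ for real $s$.

We replace Eq.~(\ref{map}) by the system
\begin{equation}\label{reg}
Y''=-g,\qquad Z=Y+B*g,\qquad g=K\sin Z .
\end{equation}

\begin{lemma}\label{l3}
For large $\rho$ and small $a$, system (\ref{reg}) has a solution $Z=X+v$, $Y=X+w$ with $\|v\|+\|w\|+\|g\|\le C$. The remainder $\mathcal R=\delta^2Z+K\sin Z$ satisfies
\begin{equation}\label{rem}
\sum_{n=0}^{k-1}|\mathcal R(\theta+n)|^2\le C_\rho\,q^{3k/2},\qquad|\theta|\le5 .
\end{equation}
\end{lemma}

\begin{proof}
Put $N=K\sin(X+v)-K\sin X-Kv\cos X$. The system is equivalent to $w=v-B*g$ together with
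\[
v=B*g-\mathcal G\big[N+K\cos X\,(B*g)\big].
\]
At $v=0$ the right side has norm at most some $C_0$, by Lemmas \ref{l1} and \ref{l2}. On the ball $\|v\|\le2C_0$ we have $|v|\le2C_0\rho^{-2}$. Also $|K\sin X|+|K\cos X|\le C(r^{-2}+K)$. So the right side has Lipschitz constant at most $C(\rho^{-2}+K)$ on this ball, and it is a contraction. The bounds on $w$ and $g$ follow.

Write $g=\sum g_\xi e^{i\xi t}$ with $\xi\in(2\pi/k)\mathbb Z$. Since $g$ is odd, $g_0=0$. By (\ref{reg}), the Fourier coefficients of $Z-2\pi t/k$ are $\chi(\xi)g_\xi/(4\sin^2(\xi/2))$. Therefore
\[
\mathcal R=\sum(1-\chi(\xi))\,g_\xi e^{i\xi t}.
\]
Parseval's identity on the lines $|\im t|=\tau-\rho$ gives $k\sum|g_\xi|^2e^{2|\xi|(\tau-\rho)}\le C$. Only frequencies $|\xi|\ge3\pi/2$ occur in $\mathcal R$. Hence the integral of $|\mathcal R|^2$ over a period is at most $C_\rho e^{-3\pi\tau}$ on each horizontal line with $|\im t|\le6$. The mean value inequality on discs of radius $1/2$ now gives (\ref{rem}).
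\end{proof}

\section{Amplitude of the resonant harmonic}\label{sec:amp}

The action of the sequence $Z(\theta+n)$ is
\[
\mathcal L(\theta)=\sum_{n=0}^{k-1}\ell(\theta+n),\qquad
\ell(t)=\tfrac12\big(Z(t+1)-Z(t)\big)^2+K\big(1+\cos Z(t)\big).
\]
It is real, even and 1-periodic, with Fourier coefficients $\int_0^k\ell(t)e^{2\pi ijt}dt$. By Lemmas \ref{l1} and \ref{l3}, $|\ell|\le C(r^{-2}+k^{-2})$. Moving the contour to $\im t=\tau-\rho$, we find for $|\theta|\le5$ that
\begin{gather}
\mathcal L(\theta)=\mathrm{const}+2\Lambda q^k\cos2\pi\theta+O_\rho(q^{2k}),\label{Lcal}\\
\Lambda=\int_{-k/2-i\rho}^{k/2-i\rho}\ell(i\tau+z)\,e^{2\pi iz}\,dz .\label{Lam}
\end{gather}

\begin{lemma}\label{l4}
If $\rho$ is fixed large enough, there is a real constant $\Lambda_0$, independent of $K$ and $k$, such that $\Lambda=\Lambda_0+O(a)$.
\end{lemma}

\begin{proof}
Take a second pair $(\tilde K,\tilde k)$ with $\tilde a\le a$. By Cauchy's criterion it suffices to prove that $|\Lambda-\tilde\Lambda|\le Ca$. In each problem we use the variable $z$ measured from its own singularity. Both solutions are defined in
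\[
\Omega=\{|\re z|\le1/a,\ -1/a\le\im z\le-\rho\}.
\]
Put $\mu=\max_\Omega|z|\,|v-\tilde v|$ and $D=w-\tilde w$.

By (\ref{b3}), $|g-\tilde g|\le C(a^2+\mu|z|^{-3})$ in $\Omega$. On the same horizontal lines, $g$ and $\tilde g$ are $O(a^2)$ for $1/a\le|\re z|\le3/(2a)$, and they are bounded everywhere. The rapid decay of $B$ therefore gives, in $\Omega$,
\begin{equation}\label{vD}
|v-\tilde v-D|=|B*(g-\tilde g)|\le C(a^2+\mu|z|^{-3}).
\end{equation}
Again by (\ref{b3}),
\[
w''=K\sin X-g=2iz^{-2}(e^{-iv}-1)+O(a^2|z|^{-2}),
\]
and likewise for $\tilde w$. We subtract and use (\ref{vD}) and $v,\tilde v=O(|z|^{-2})$. The result is
\[
D''-2z^{-2}D=F,\qquad |F|\le C(a^2|z|^{-2}+\mu|z|^{-5}).
\]

At a point $z_0$ of the lower side of $\Omega$ we have $D=O(a^2)$, and $D'=O(a^3)$ by Cauchy's estimate. Integrating vertically from $z_0$,
\[
D(z)=O(a)z^{-1}+O(a^4)z^2+\frac13\int_{z_0}^z\Big(\frac{z^2}{z_1}-\frac{z_1^2}{z}\Big)F(z_1)\,dz_1 .
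\]
On this path $|z_1|\ge|z|$, so $|z||D|\le C(a+\mu\rho^{-2})$. Together with (\ref{vD}), this gives $\mu\le C(a+\mu\rho^{-2})$. We now fix $\rho$ so large that $C\rho^{-2}\le\frac12$. Then $\mu\le Ca$.

By this bound and (\ref{b3}), $\ell-\tilde\ell=O(a^2+a|z|^{-2})$ for $\im z=-\rho$, $|\re z|\le1/(2a)$. The integral of this difference is $O(a)$. The remaining parts of both integrals (\ref{Lam}) are also $O(a)$, since $|\ell|\le C(r^{-2}+k^{-2})$ and $1/k\le a$, and similarly for $\tilde\ell$.
\end{proof}

\section{The return map}

We now pass to true orbits, and construct the generating function of the $k$th iterate of the map near $x=0$. By Cauchy's estimate for $v$, we have $Z'(\theta)=2a(1+O(a^2))$ for $|\theta|\le5$. So $x=Z(\theta)$ defines a local coordinate. Put
\begin{equation}\label{J}
J=\int_0^k\frac{dt}{X'^2}=\frac{\bE}{2a^3(1-m)} .
\end{equation}

\begin{lemma}\label{l5}
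For complex $|\theta|,|\theta'|\le4$, Eq.~(\ref{map}) at $0<n<k$ has a solution with $x_0=Z(\theta)$ and $x_k=Z(\theta')+2\pi$. It is analytic in $\theta,\theta'$, and $e_n=x_n-X(n)$ satisfies
\begin{equation}\label{en}
\max|e_n|\le Ca,\qquad\sum|e_n|^2\le Ca .
\end{equation}
For real data it is real, and it is the only real solution with $\max|e_n|\le1/10$. Denote its action (\ref{action}) by $G(\theta,\theta')$.

(a) If $\theta'=\theta$, then $x_n=Z(\theta+n)+O(a^3)$. The function $L(\theta)=G(\theta,\theta)$ is even, and
\begin{equation}\label{L}
L(\theta)=\mathrm{const}+q^k\big(2\Lambda_0\cos2\pi\theta+O(a)\big).
\end{equation}

(b) If $k\le\lambda^2$, then $\sigma:=-\partial_\theta\partial_{\theta'}G=J^{-1}(1+O(a))$.
\end{lemma}

\begin{proof}
For sequences with $\eta_0=\eta_k=0$ put $\|\eta\|_a^2=\sum(|\eta_{n+1}-\eta_n|^2+a^2|\eta_n|^2)$. Then $\max|\eta_n|^2\le a^{-1}\|\eta\|_a^2$. On such sequences let $H[V]=-\delta^2-V$, and put $V^0_n=K\cos X(n)$.

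The sequence $\sn an$ is positive for $0<n<k$. Since $|\sn''''|\le C|\sn|$ on the real axis, it satisfies $H[V^0]\sn an=(a^2+O(a^4))\sn an$. Pairing with the positive ground state shows that $H[V^0]\ge a^2/2$. Since $|V^0|\le a^2$, this implies $\langle H[V^0]\eta,\eta\rangle\ge\|\eta\|_a^2/5$. Consequently, whenever $|V-V^0|\le a^2/10$,
\begin{equation}\label{coer}
\re\langle H[V]\eta,\eta\rangle\ge\|\eta\|_a^2/10,\qquad |(H[V]^{-1})_{nn}|\le10/a .
\end{equation}
In particular, the action is strictly convex on the real set $\max|e_n|\le1/10$. This proves uniqueness, and by reflection $L$ is even.

Write $x_n=Z(\theta+n)+\gamma_n+\eta_n$. Here $\gamma$ rises linearly from 0 to $Z(\theta')-Z(\theta)=O(a)$ over the last $\lceil1/a\rceil$ steps, so that $\|\gamma\|_a=O(a^{3/2})$. Consider the map
\[
\eta\mapsto\eta+H[V^0]^{-1}(\delta^2x+K\sin x).
\]
It sends 0 to a sequence of norm $O(a^{-1}q^{3k/4}+\|\gamma\|_a)=O(a^{3/2})$, by (\ref{rem}). On any ball of radius $O(a^{3/2})$ we have $e_n=O(a)$ and $K\cos x_n-V_n^0=O(a^3)$. So the Lipschitz constant there is $O(a)$, and the contraction principle gives the solution. The second bound in (\ref{en}) follows from (\ref{b1}), which gives $\sum_n|X'(n+\theta_1)|^2\le Ca$ for $|\theta_1|\le4$.

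(a) If $\theta'=\theta$, then $\gamma=0$ and $\|\eta\|_a=O(a^{-1}q^{3k/4})$. The gradient of the action at $\eta=0$ is $-\mathcal R$. Therefore $L-\mathcal L=O(a^{-2}q^{3k/2})$. This is $O(aq^k)$, because $q^k\le e^{-\pi^2/a}$. Now use (\ref{Lcal}) and Lemma~\ref{l4}.

(b) Put $V_n=K\cos x_n$. The matrix $H[V]$ is tridiagonal, with off-diagonal entries $-1$. Hence $\sigma=Z'(\theta)Z'(\theta')/\det H[V]$.

We compare $V$ with $\bar V_n=-\delta^2\psi_n/\psi_n$, where $\psi=X'=2a\dn at$ and $\psi_n=\psi(n)$. On the real axis $|\psi'|\le a\psi$, $\psi''=-K\psi\cos X$ and $|\psi''''|\le Ca^4\psi$. Hence $\bar V=V^0+O(a^4)$. Since $\psi_n$ solves the homogeneous recurrence for $\bar V$, reduction of order gives
\[
\det H[\bar V]=\psi_0\psi_k\sum_{n=0}^{k-1}\frac1{\psi_n\psi_{n+1}}=4a^2J\,(1+O(a)).
\]
Next, $\sum\sin^2X(n)\le a^{-2}\sum\psi_n^2\le C/a$. So (\ref{en}) gives
\[
\sum|V_n-V^0_n|\le CK\sum\big(|\sin X(n)||e_n|+|e_n|^2\big)\le Ca^2 .
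\]
Differentiating $\ln\det H$ along the segment from $\bar V$ to $V$ and using (\ref{coer}), we get
\[
\Big|\ln\frac{\det H[V]}{\det H[\bar V]}\Big|\le\frac Ca\,(a^2+ka^4).
\]
For $k\le\lambda^2$ we have $ka^2\le C$, so the right side is $O(a)$.
\end{proof}

\section{Recurrent relations for the leading coefficients}

At fixed $k$, the leading term in $K$ is given by the known Lindstedt recursion for the semistandard map \cite{GP81}; cf.\ Refs.~\cite{Ol01,BG02}. We include the derivation because we need the sign. Define positive numbers $b_0=1,\ b_1,\ldots,b_{k-1}$ by
\begin{equation}\label{rec}
jb_j=\sum_{l=1}^{j}\frac{l\,b_{l-1}b_{j-l}}{4\sin^2(\pi l/k)} .
\end{equation}

\begin{lemma}\label{l6}
Fix $k\ge2$ and let $K\to0$. There are two orbits with $x_{n+k}=x_n+2\pi$ near the rigid rotation. The one through $x=0$ has the larger action, and
\begin{equation}\label{ck}
\varepsilon_k=c_k\varkappa^k\,(1+O_k(K)),\qquad c_k=(2\pi^2)^{k-1}b_{k-1}/k .
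\end{equation}
\end{lemma}

\begin{proof}
Write $x_n=\varphi+2\pi n/k+\eta_n$ with $\eta$ periodic and $\sum\eta_n=0$. Solve Eq.~(\ref{map}) up to its mean over $n$ by the implicit function theorem. Then $\eta_n=U(\varphi+2\pi n/k)$ with $U$ odd. By induction, the term of order $K^j$ in $U$ is a trigonometric polynomial of degree at most $j$.

Top harmonics are generated only by top harmonics. With $s=(K/2)e^{i\varphi}$, let $\sum u_js^j$ be the part of $iU$ formed by them, and put $\exp\sum u_js^j=\sum b_js^j$. For $j<k$, Eq.~(\ref{map}) gives $4\sin^2(\pi j/k)\,u_j=b_{j-1}$. Differentiating the exponential yields (\ref{rec}).

The reduced action $\Phi(\varphi)$ is even, and $\Phi'=-K\sum_n\sin x_n$. The sum over $n$ keeps only harmonics divisible by $k$. Therefore
\[
\Phi'=-2kb_{k-1}(K/2)^k\sin k\varphi+O_k(K^{k+1}).
\]
The $2k$ zeros of $\Phi'$ give two orbits. The point $\varphi=0$ is a maximum, and $\Delta W_k=4b_{k-1}(K/2)^k(1+O_k(K))$.
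\end{proof}

\section{The standard map: sizes of secondary resonances}\label{sec:thm}

Call an orbit \emph{resonant} if $x_{n+k}=x_n+2\pi$ and $|x_n-X(n+\theta)|\le a$ for some real $\theta$ and all $n$. Orbits differing by a shift of $n$ are identified. Put
\begin{equation}\label{Gam}
\Gamma=4\pi f_0Jq^k=\frac{2\pi f_0\,\bE\,q^k}{a^3(1-m)} .
\end{equation}

\begin{theorem}
There is $a_0>0$ such that the following holds for all $K>0$ and all integers $k\ge1$ with $a\le a_0$.

(i) There are exactly two resonant orbits $O_+$ and $O_-$, of which $O_+$ passes through $x=0$. Their actions satisfy
\begin{equation}\label{T1}
\Delta W_k=W(O_+)-W(O_-)=\frac{2f_0}{\pi}\,q^k\,\big(1+O(a)\big).
\end{equation}
Equivalently, Eq.~(\ref{main}) holds.

(ii) If $k\le\lambda^2$, the monodromy matrix of $O_\pm$ has trace $2\mp\Gamma(1+O(a))$.

(iii) Suppose in addition that $\Gamma\le a_0$. From each of the two points of $O_-$ next to $x=0$, follow the unstable separatrix that heads towards $x=0$. Let $y_+>y_-$ be the heights at which they first meet this line. Then the half-width of the island in units of $2\pi$, $\Delta y_k=(y_+-y_-)/(4\pi)$, is
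\begin{equation}\label{T3}
\Delta y_k=4\left[\Rst\,\frac{(1-m)\,\bK}{k\,\bE}\,q^k\right]^{1/2}\big(1+O(a+\sqrt\Gamma)\big).
\end{equation}
\end{theorem}

\begin{proof}
By Cauchy's estimates, (\ref{L}) and Lemma~\ref{l5}(b) may be differentiated on smaller discs.

\emph{The constant.} Fix a small $K$ and let $k\to\infty$. Then $a\to\sqrt K$ and $q^k\to e^{-\pi^2/\sqrt K}$. Take $\theta'=\theta$ in Lemma~\ref{l5}. Regard the end momenta $y_0=x_1-x_0+K\sin x_0$ and $y_k=x_k-x_{k-1}$ as functions of $x_0$ in the disc $|x_0|\le2a$. Both equal $2a+O(a^3)$, so their slopes at $x_0=0$ are $O(a^2)$. Also $dL/dx_0=y_k-y_0$.

By Montel's theorem, along a subsequence the functions $x_n$ and $x_{k-n}-2\pi$ converge for every fixed $n\ge0$. By (\ref{en}), the limiting half-orbits stay $O(a)$-close to the pendulum separatrix and tend to the saddles $\pi$ and $-\pi$. So the limits of $y_0$ and $y_k$ are the graphs of the initial arcs of the stable and unstable separatrices. These meet at $x_0=0$, since $L$ is even. By (\ref{L}), the angle between them is
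\[
(1+O(a))\lim\frac{|L''(0)|}{Z'(0)^2}=\frac{2\pi^2}{K}\,e^{-\pi^2/\sqrt K}\big(|\Lambda_0|+O(\sqrt K)\big).
\]
In (\ref{laz}), $h=\sqrt K+O(K^{3/2})$. Comparing the two expressions as $K\to0$ gives $|\Lambda_0|=f_0/(2\pi)$.

\emph{Part (i).} Since $\Lambda_0\ne0$, the zeros of $L'$ in $[-9/4,9/4]$ are simple, and there is exactly one within $O(a)$ of each point of $\frac12\mathbb Z$. One of them is $\theta=0$. Each zero gives a resonant orbit, because $Z-X=O(a^2)$ on the real axis.

Conversely, a resonant orbit can be renumbered so that $|\theta|\le\frac12$ in its definition. Then $|x_n-X(n)|\le2a$. By the uniqueness in Lemma~\ref{l5}, the orbit corresponds to one of these zeros. A shift of $n$ by one carries the zero near $j/2$ to the zero near $j/2+1$. So there are exactly two orbits, and $\Delta W_k=q^k(4\Lambda_0+O(a))$.

Lemma~\ref{l6}, applied at one large $k$, shows that $\Lambda_0>0$. This proves (\ref{T1}).

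\emph{Part (ii).} The momentum conjugate to $\theta$ is $p=yZ'(\theta)$. The return map is given by $p=-\partial_1G$, $p'=\partial_2G$. In the variable $I=p-(\partial_2G)(\theta,\theta)$, it takes the exact form
\begin{equation}\label{ret}
I+L'(\theta)=\int_\theta^{\theta'}\sigma(\theta,\theta_1)\,d\theta_1,\qquad
I'=\int_\theta^{\theta'}\sigma(\theta_1,\theta')\,d\theta_1 .
\end{equation}
At a fixed point its trace is $2+L''/\sigma$. At $O_\pm$ we have $L''=\mp4\pi f_0q^k(1+O(a))$. Lemma~\ref{l5}(b) completes the proof.

\emph{Part (iii).} Put $\nu=(J\Delta W_k)^{1/2}\asymp\sqrt\Gamma$ and $I=(\Delta W_k/J)^{1/2}P$. On a fixed complex neighbourhood of $|\theta|\le1$, $|P|\le2$, map (\ref{ret}) becomes
\[
\theta'=\theta+\nu\big(P+O(a+\nu)\big),\qquad P'=P+\nu\big({-\pi}\sin2\pi\theta+O(a)\big).
\]
This is a perturbed Euler step for the flow $\dot\theta=P$, $\dot P=-\pi\sin2\pi\theta$. The flow has separatrices $P=\pm\sqrt2\cos\pi\theta$.

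Near these separatrices, Gronwall's inequality and Cauchy's estimates show that the $\lceil1/\nu\rceil$th iterate is $O(a+\nu)$-close in $C^2$ to the time-one map of the flow. By the stable manifold theorem, compact arcs of the separatrices then move by $O(a+\nu)$; cf.\ Ref.~\cite{FS90}. So the two separatrices first cross $\theta=0$ at $P=\pm\sqrt2+O(a+\nu)$. Therefore
\[
y_+-y_-=\frac{2}{Z'(0)}\Big(\frac{2\Delta W_k}{J}\Big)^{1/2}\big(1+O(a+\nu)\big).
\]
Substituting (\ref{J}), (\ref{T1}) and $a=2\bK/k$ gives (\ref{T3}).
\end{proof}

\section{Discussion}

The classical subharmonic Melnikov integral along $X$ \cite{GH83} is
\[
2\int_0^kK\cos X(t)\cos2\pi t\,dt=\frac{16\pi^2q^k}{1-q^{2k}},
\]
and it predicts $\Delta W_k\approx32\pi^2q^k$. Equation (\ref{T1}) says that the true value is $\Rst$ times larger, whatever the ratio $k/\lambda$.

Let $K\to0$ in (\ref{main}) at a fixed large $k$. Then $a\to\pi/k$ and $q/\varkappa\to k^2/4$. We obtain the asymptotics of the normal form coefficients:
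\begin{equation}\label{casym}
c_k=\frac{4\Rst}{k}\Big(\frac{k^2}{4}\Big)^k\big(1+O(1/k)\big).
\end{equation}
By Stirling's formula, the ratio of $c_k$ to the coefficient in (\ref{shev}) is
\[
\frac{(e/2)^{2k}}{\sqrt{\pi k}}\,\big(1+O(1/k)\big).
\]
Thus method 2 of Ref.~\cite{S26} has the correct power of $\varkappa$, but it underestimates the half-width by a factor asymptotic to $(e/2)^k(\pi k)^{-1/4}$.

An exponential discrepancy remains at the optimal order $k\approx\lambda/2$. There (\ref{shev}) gives $(2e)^{-\lambda}$, up to powers of $\lambda$. In contrast, $q^k=\exp(-\lambda\sqrt m\,\bK')\ge e^{-\pi\lambda/2}$, and $\pi/2<\ln2e$.

Table~1 lists the lowest orders, obtained from (\ref{rec}) by hand. The columns $2\sqrt{c_k}$, Ref.~\cite{C79} and Ref.~\cite{S26} give the coefficient of $\varkappa^{k/2}$ in the half-width. The last column is $R_k=\frac14kc_k(4/k^2)^k$, which tends to $\Rst$ by (\ref{casym}). Estimate (\ref{shev}) is close at $k=2,3$, but at $k=5$ it is already too small by a factor of two.

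\begin{table}[h]
\centering
\textbf{Table 1. Half-widths of secondary resonances as $K\to0$}\\[2mm]
\begin{tabular}{llllll}
\hline\hline
$k$ & $b_{k-1}$ & $2\sqrt{c_k}$ & Ref.~\cite{C79} & Ref.~\cite{S26} & $R_k$\\
\hline
2 & $1/4$ & $\pi$ & $\pi$ & 3.68 & 1.234\\
3 & $1/6$ & 9.305 & 9.30 & 8.23 & 1.425\\
4 & $5/24$ & 40.03 & --- & 26.65 & 1.565\\
5 & $(67+15\sqrt5)/240$ & 225.6 & --- & 113.1 & 1.667\\
\hline\hline
\end{tabular}
\end{table}

Finally, consider the orders at which the islands become unstable. For $k\le\lambda\ln\lambda$, the quantity $\Gamma\le Ca^{-3}e^{ak-\pi^2/a}$ is exponentially small in $1/a$. For $\lambda\ln\lambda\le k\le\lambda^2$, we have $1-m=16e^{-2\pi k/\lambda}(1+O(1/\lambda))$, and
\begin{equation}
\Gamma=\frac{f_0\lambda^3}{64\pi^2}\exp\Big(\frac{2\pi k}{\lambda}-\frac{\pi\lambda}{2}\Big)\big(1+O(1/\lambda)\big).
\end{equation}
In particular, the width formula (\ref{T3}) has relative error $O(a)$ for all $k\le\lambda^2/5$, far beyond the optimal order. Put
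\begin{equation}
k_*=\frac{\lambda^2}{4}-\frac{\lambda}{2\pi}\ln\frac{f_0\lambda^3}{256\pi^2}.
\end{equation}
By part (ii) of the Theorem, when $a\le a_0$ the orbit $O_+$ is elliptic for $k\le k_*-C$ and hyperbolic for $k_*+C\le k\le\lambda^2$. In Ref.~\cite{S26}, the separatrix map was used to place the merger with the chaotic layer at $k\sim\lambda^2/4$. We see that linear stability is indeed lost at this scale, and its threshold is determined to within a bounded number of resonances.

\section{Conclusions}

We have proved that the $1/k$ resonance of the standard map has amplitude $4\Rst q^k/k$, with relative error $O(\sqrt K+1/k)$. This one formula gives the growth of the normal form coefficients when $K\to0$ first, and it matches the separatrix splitting when $k\to\infty$ first. It also covers every intermediate regime. The widths of the islands and their stability threshold follow from the same construction.

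The results are asymptotic. We have not computed $a_0$ or the constants in the error terms, so no claim is made for $K\sim1$. Resonances $p/k$ with $p>1$ are not treated.

\end{document}
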